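\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\h{\mathcal H}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\OO{\mathcal O}
\def\Q{\mathcal Q}
\def\Snk{\mathbb S_{n,k}}

\title{Sharp stability for connected hypergraphs avoiding Berge-paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbner, Nagy, Patk\'os, Salia and Vizer studied the stability of connected $r$-uniform hypergraphs with no Berge-path of length $k$ for $k\ge(2+\varepsilon)r+q_\varepsilon$. They conjectured that their threshold on the number of hyperedges remains valid for $k\ge 2r+q$, where $q$ is an absolute constant. We prove this with the optimal constant $q=3$. For even $k$ their list of near-extremal hypergraphs has to be enlarged, and we give the complete list.

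We also prove stability for $k=2r+1$ and $k=2r+2$, where the threshold is different. This covers every $k$ for which the underlying construction is extremal. No degree condition is needed, and the bound on the number of vertices is explicit.
\end{abstract}

\section{Introduction}
By a theorem of Erd\H os and Gallai \cite{EG}, an $n$-vertex graph with no path of length $k$ has at most $(k-1)n/2$ edges. The maximum among connected graphs was found by Kopylov \cite{Kop} and by Balister, Gy\H ori, Lehel and Schelp \cite{BGLS}. F\"uredi, Kostochka and Verstra\"ete \cite{FKV} proved a stability version, in which a near-extremal graph becomes a star forest once a small set of vertices is deleted. We consider the same question for $r$-uniform hypergraphs. Throughout the paper $r\ge3$ and
\[a=\left\lfloor\frac{k-1}{2}\right\rfloor .\]

\begin{definition}
A \emph{Berge-path} of length $t$ consists of distinct vertices $v_1,\dots,v_{t+1}$ and distinct hyperedges $e_1,\dots,e_t$ with $v_i,v_{i+1}\in e_i$. These are its \emph{defining} vertices and hyperedges. A \emph{Berge-cycle} of length $t\ge2$ is defined in the same way with $v_{t+1}=v_1$. We usually just say path and cycle. A hypergraph is \emph{connected} if every two vertices are joined by a path.
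\end{definition}

\begin{definition}
Partition $n$ vertices into sets $A,B_1,\dots,B_j,L$ with $|A|=s$ and $|B_i|=b_i$. The hyperedges of $\h_{n,s,b_1,\dots,b_j}$ are the $r$-sets with at most one vertex outside $A$, and the $r$-subsets of the sets $A\cup B_i$. For $j=0$ we write $\h_{n,s}$.
\end{definition}

The Tur\'an problem for Berge-paths goes back to \cite{GKL,DGMT}. Among connected hypergraphs with $n$ large and no path of length $k$, the maximum size is attained by $\h_{n,a}$ for odd $k$ and by $\h_{n,a,2}$ for even $k$. F\"uredi, Kostochka and Luo \cite{FKL2} proved this for $k\ge4r$, Gy\H ori, Salia and Zamora \cite{GSZ} for $k\ge2r+13$, and Zhao, Gerbner and Zhou \cite{ZGZ} for $k\ge 2r+1$. The last range is best possible. For $k\le2r$ other hypergraphs are extremal, see Zhang, Broersma, Gy\H ori, Tompkins and Wang \cite{ZBGTW} and Li and Luo \cite{LL}.

Stability was studied by Gerbner, Nagy, Patk\'os, Salia and Vizer \cite{GNPSV}. For $k\ge(2+\varepsilon)r+q_\varepsilon$ and large $n$, they considered hypergraphs with more hyperedges than $\h_{n,a-1,k-2a+2}$. For instance, they showed that if $k$ is odd and the minimum degree is at least 2, then such a hypergraph is contained in $\h_{n,a}$. They conjectured that $k\ge2r+q$ suffices for some constant $q$. As far as we know, their range has not been improved since.

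We treat all $k\ge2r+1$. Let $n_0=k\binom kr\big/\binom{a-1}{r-1}+k^5$ and
\[
T=\begin{cases}
|\h_{n,a-1,k-2a+2}|=(n-k+a-1)\binom{a-1}{r-1}+\binom{k-a+1}{r}&\text{if }k\ge2r+3,\\[2pt]
\frac{r+1}{r}(n-1)&\text{if }k=2r+1,\\[2pt]
\frac{r+1}{r}(n-r-2)+\binom{r+2}{2}&\text{if }k=2r+2,\ r\ge4,\\[2pt]
2n-4\ \text{ for even }n,\quad 2n-5\ \text{ for odd }n&\text{if }k=8,\ r=3.
\end{cases}
\]
As in \cite{GNPSV}, $\h^+_{n,a}$ denotes any hypergraph obtained by adding one hyperedge to $\h_{n,a}$. For $r\ge4$ we need a further construction. Choose $B\subseteq L$ with $3\le|B|\le r-1$, delete the hyperedges of $\h_{n,a}$ that meet $B$, and add two hyperedges $B\cup A_1$ and $B\cup A_2$ with $A_1,A_2\subseteq A$. We denote any such hypergraph by $\h^{++}_{n,a}$.

\begin{theorem}\label{deg2}
Let $k\ge2r+1$ and $n\ge n_0$. Let $\h$ be a connected $n$-vertex $r$-uniform hypergraph with minimum degree at least 2, with no Berge-path of length $k$, and with $|\h|>T$.
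\begin{itemize}
\item If $k$ is odd, then $\h\subseteq\h_{n,a}$.
\item If $k$ is even, then $\h$ is a sub-hypergraph of $\h_{n,a,2}$, of some $\h^+_{n,a}$, or of some $\h^{++}_{n,a}$.
\end{itemize}
\end{theorem}

The third possibility is missing from the even case in the arXiv version of \cite{GNPSV}, and it cannot be omitted. Indeed, $\h^{++}_{n,a}$ is connected, has minimum degree 2, has no path of length $2a+2$, and has $\binom a{r-1}n-O(1)$ hyperedges. For large $n$, an embedding into $\h_{n,a,2}$ or $\h^+_{n,a}$ would have to preserve $A$, the set of vertices of large degree. But neither of these has two hyperedges with at least three vertices outside $A$.

To drop the degree condition we need an analogue of star forests. The \emph{incidence graph} of a hypergraph joins each vertex to the hyperedges containing it.

\begin{definition}
Let $X$ be a set of vertices. Delete from the incidence graph the vertices of $X$ and the hyperedges contained in $X$. The components that remain are the \emph{pieces over $X$}. A piece $Q$ has a vertex set $V(Q)$ of size $n(Q)$, and it has $m(Q)$ hyperedges. A hyperedge of $Q$ is an \emph{entrance} if it meets $X$, and it is \emph{large} if it has at least two vertices in $V(Q)$. We call $Q$ \emph{trivial} if $n(Q)=1$ or $m(Q)=1$, and \emph{shallow} if one of the following holds.
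\begin{itemize}
\item[(S1)] $n(Q)\le2$, or $m(Q)\le2$, or $Q$ has only one large hyperedge.
\item[(S2)] At most one vertex of $V(Q)$ has degree greater than 1.
\item[(S3)] $Q$ has only one entrance $e$, and whenever two other hyperedges $f,g$ of $Q$ intersect, $f\cap g=f\cap e=g\cap e$ is a single vertex.
\end{itemize}
\end{definition}

Let $\Snk$ be the class of connected $n$-vertex $r$-uniform hypergraphs that have a set $A$ of $a$ vertices with the following property.
\begin{itemize}
\item If $k$ is odd, then every piece over $A$ is trivial.
\item If $k$ is even, then every piece over $A$ is shallow. Moreover, if at least two pieces are nontrivial, then the hyperedges of the nontrivial pieces together cover only one vertex of $A$.
\end{itemize}

\begin{theorem}\label{general}
Let $k\ge2r+1$ and $n\ge n_0$. A connected $n$-vertex $r$-uniform hypergraph $\h$ with $|\h|>T$ has no Berge-path of length $k$ if and only if $\h\in\Snk$.
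\end{theorem}

\begin{proposition}\label{sharp}
Let $k\ge2r+1$ and $n\ge n_0$. There is a connected $n$-vertex $r$-uniform hypergraph outside $\Snk$ with no Berge-path of length $k$ and with more than $T-r$ hyperedges. There is one with exactly $T$ hyperedges if $k\ge2r+3$, if $(r,k)=(3,8)$, or if $r$ divides $n-k$.
\end{proposition}

For $k\in\{2r+1,2r+2\}$ we have $|\h_{n,a-1,k-2a+2}|=n+O(1)$, which is far below $T$. So $q=3$ is the optimal constant in the conjecture. For these two values of $k$ with $(r,k)\ne(3,8)$ and $r\nmid n-k$, we determine the best threshold only up to an additive error smaller than $r$.

\subsection*{Notation}
We write $|\h|$ for the number of hyperedges of $\h$. Pieces of a subfamily of the hyperedges are defined as above. A piece \emph{covers} the vertices that lie in its hyperedges, and a path or cycle is \emph{in} a piece if all its defining hyperedges belong to that piece. A path or cycle \emph{avoids} $X$ if it has no defining vertex in $X$.

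A \emph{tail} over $X$ at $u\in X$ is a path of positive length that starts at $u$ and has no other defining vertex in $X$. An \emph{ear} over $X$ is a path of length at least 2 whose ends, and no other defining vertices, lie in $X$. The \emph{order} of a tail or ear is the number of its defining vertices outside $X$, and its \emph{gain} is its order minus one. Tails and ears are \emph{disjoint} if they share no defining hyperedge and no defining vertex outside $X$.

\subsection*{An informal outline of the proof}
We fix a longest path and delete sparse sets of vertices outside it, in the spirit of \cite{GNPSV}. By Hall's theorem, each remaining vertex can be given many hyperedges of its own. Growing a path along such hyperedges is an idea of Ergemlidze, Gy\H ori, Methuku, Salia, Tompkins and Zamora \cite{EGMSTZ}, who assign one hyperedge to each vertex. We assign several and grow the path at both ends. Both ends then have large neighborhoods through unused hyperedges, even when $k$ is close to $2r$. We compare these neighborhoods with the gaps along the longest path (see \cite{LL} for a similar count along a cycle). It follows that a dense piece is essentially a single vertex or hangs from a single vertex.

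For $k\ge2r+3$ this yields $a-1$ vertices that are pairwise joined by many short paths. We find the last vertex of $A$ using the red-blue graphs of F\"uredi, Kostochka and Luo \cite{FKL} and Gerbner, Methuku and Palmer \cite{GMP}, which are also the starting point of \cite{ZGZ}. For $k\le2r+2$ we either find $A$ at once, or find many small pieces attached to the same one or two vertices.

\section{Proof of Theorem~\ref{general}}
In this section $k\ge2r+1$, so $a\ge r$ and $k\in\{2a+1,2a+2\}$. Besides the theorems of Hall and K\H onig, we use only the following result.

\begin{theorem}[\cite{FKL} for $c\ge r+2$, \cite{EGMSTZ} for $c\in\{r,r+1\}$]\label{cycles}
Suppose that an $r$-uniform hypergraph on $N\ge1$ vertices has no Berge-cycle longer than $c$. Then it has at most $\frac{N-1}{c-1}\binom cr$ hyperedges if $c\ge r+1$, and at most $N-1$ hyperedges if $c=r$.
\end{theorem}

\subsection{Preliminary technical claims}
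Let $\varphi(d)=\max\{d,\binom d{r-1}\}$. This function is increasing, and $\varphi(d)=\binom d{r-1}$ for $d\ge r$. As observed in \cite{ZGZ}, convexity gives
\begin{equation}\label{convex}
i+\binom{d-i}{r-1}\le\varphi(d)\qquad(0\le i\le d).
\end{equation}
For a positive integer $\mu$, call a piece $Q$ \emph{$\mu$-dense} if every nonempty $S\subseteq V(Q)$ meets more than $\mu|S|$ hyperedges of $Q$.

\begin{lemma}\label{basic}
Let $\F$ be a family of $r$-subsets of $V$, none of which is contained in $X\subseteq V$.

(i) If a piece contains a cycle of length $c$ that avoids $X$, then it contains a tail of order at least $c$ at every vertex of $X$ that it covers.

(ii) There is a collection $\Q$ of $\mu$-dense pieces of a subfamily of $\F$ such that
\[|\F|\le\mu|V\setminus X|+\sum_{Q\in\Q}\bigl(m(Q)-\mu n(Q)\bigr).\]

(iii) If $Q$ is $\mu$-dense and $f$ is a hyperedge of $Q$, then each $v\in V(Q)$ can be assigned $\mu$ hyperedges of $Q$ containing $v$, so that $f$ is not assigned and no hyperedge is assigned twice.

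(iv) If $v\notin X$ lies in more than $\varphi(d-1)$ hyperedges inside $X\cup\{v\}$, then $d$ of these hyperedges have distinct representatives in $X$.
\end{lemma}

\begin{proof}
For (i), follow a shortest path in the incidence graph to the cycle, and go around the cycle. For (ii), as long as some nonempty set $S$ of remaining vertices outside $X$ meets at most $\mu|S|$ remaining hyperedges, delete $S$ and these hyperedges. Part (iii) is Hall's theorem. If (iv) fails, then by K\H onig's theorem some $i$ hyperedges and at most $d-1-i$ vertices of $X$ cover all incidences between the hyperedges in question and $X$. So there are at most $i+\binom{d-1-i}{r-1}\le\varphi(d-1)$ such hyperedges.
\end{proof}

Call a set $A$ of at least two vertices \emph{rich} if every two of its vertices are joined by $4k$ pairwise disjoint ears of order 1 over $A$. An ordering $u_1,\dots,u_s$ of $A$ defines $s+1$ \emph{slots}: one for a tail at $u_1$, one for a tail at $u_s$, and one for an ear between $u_i$ and $u_{i+1}$ for each $i<s$.

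\begin{lemma}\label{slots}
Let $A$ be a rich set of size $s\le a$ in a hypergraph with no path of length $k$. If some slots are filled with pairwise disjoint tails and ears, then their total gain is at most $k-1-2s$.
\end{lemma}

\begin{proof}
Take a counterexample with as few filled slots as possible, and let $p$ be its total gain. Each tail or ear has gain at most $k-2$, so $k-2s\le p\le2k-2s-3$. Fill the empty slots one by one with ears of order 1, using half of an ear for a tail. This is possible because fewer than $4k$ vertices and hyperedges are ever in use. We obtain a path with $2s+1+p>k$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{shallow}
A piece $Q$ that has an entrance and contains no tail of order 3 is shallow.
\end{lemma}

\begin{proof}
In the incidence graph of $Q$, no path $e,x,f,y,g,z$ starts at an entrance $e$. We call such a path forbidden. A hyperedge that is not an entrance has $r\ge3$ vertices in $V(Q)$.

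Suppose first that $e$ is the only entrance. Let $f,g$ be two other hyperedges such that $f$ meets both $e$ and $g$. Distinct vertices $x\in e\cap f$ and $y\in f\cap g$ would give a forbidden path, so $f\cap e=f\cap g$ is a single vertex. In particular $g$ meets $e$, and the same holds with $f$ and $g$ exchanged. By connectivity every hyperedge meets $e$, and (S3) follows.

Now suppose that there are at least two entrances, and that (S1) and (S2) fail. Assume that the incidence graph of $Q$ has a cycle. By Lemma~\ref{basic}~(i) it has the form $x,f,y,g$. If $f$ and $g$ have no further vertex in $V(Q)$, then they are entrances. As $n(Q)\ge3$, some hyperedge $h$ contains a third vertex $z\in V(Q)$ and, say, $y$. Then $f,x,g,y,h,z$ is forbidden. So we may assume that $g$ contains a third vertex $z\in V(Q)$.

Suppose there is an entrance $e\ne f,g$, and take a shortest path from $e$ to the cycle. If it contains a vertex off the cycle, then it extends to a forbidden path. Otherwise $e$ contains, say, $x$, and $e,x,f,y,g,z$ is forbidden. Hence the entrances are exactly $f$ and $g$. As $m(Q)\ge3$, a third hyperedge $h$ meets one of them in a vertex $w\in V(Q)$. By symmetry assume $w\in g$ and $w\ne x$. Then $f,x,g,w,h$ extends to a forbidden path.

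So the incidence graph of $Q$ is a tree. Some hyperedge $f$ contains two vertices of degree at least 2, and another large hyperedge $g$ meets $f$ in a vertex $y$. Choose $x\in f\setminus\{y\}$ of degree at least 2, a hyperedge $e\ne f$ containing $x$, and a second vertex $z$ of $g$, with $x,z\in V(Q)$. The path $e,x,f,y,g,z$ shows that $e$ is not an entrance, so $e$ is large as well. Now the path to $f$ from an entrance other than $f$ can be continued through $g$ or through $e$, giving a forbidden path.
\end{proof}

Let $|A|=a$. An \emph{obstruction} over $A$ is a tail of order $k-2a+1$ or, if $k$ is even, a pair of disjoint tails of order 2 at different vertices. In either case the total gain is $k-2a$.

\begin{lemma}\label{structure}
Let $\h$ be a connected $n$-vertex $r$-uniform hypergraph.

(i) If there is no obstruction over some $a$-set $A$, then $\h\in\Snk$. In particular, $\h\in\Snk$ if $\h$ has a rich $a$-set and no path of length $k$.

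(ii) If $\h\in\Snk$, then $\h$ has no path of length $k$.
\end{lemma}

\begin{proof}
(i) For a nontrivial piece $Q$, let $Z(Q)$ be the set of vertices of $A$ at which $Q$ has a tail of order 2. If an entrance $e$ shares a vertex of $V(Q)$ with a large hyperedge other than $e$, then $e\cap A\subseteq Z(Q)$. If $Q$ has at least two large hyperedges, this applies to every entrance. Otherwise it applies to a hyperedge that is not large, and $|Z(Q)|\ge r-1\ge2$. In both cases $Z(Q)\ne\emptyset$, which settles the case of odd $k$.

If $k$ is even, then all pieces are shallow by Lemma~\ref{shallow}. For two nontrivial pieces, $Z(Q)$ and $Z(Q')$ must be the same single vertex, so this is the only vertex of $A$ that they cover. The last assertion of (i) follows from Lemma~\ref{slots}.

(ii) By (S1)--(S3), a path that avoids $A$ has length at most 3. For any other path, call a pair of consecutive defining vertices outside $A$ a \emph{step}. The length of the path is at most $2a$ plus the number of steps. The path has no step in a trivial piece, and by (S1)--(S3) it has at most one step in a shallow piece. If it has steps in two pieces, then it consists of two tails of order 2 at the same vertex and has length 4. So its length is always less than $k$.
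\end{proof}

The next two lemmas are needed only when $a=r$.

\begin{lemma}\label{clique}
Let $Q$ be a piece over $\{z\}$ with an entrance and with no tail of order $r+1$. If $m(Q)>n(Q)$, then $n(Q)=r$ and $m(Q)=r+1$, that is, $Q$ forms a clique $K_{r+1}^r$ together with $z$.
\end{lemma}

\begin{proof}
By Theorem~\ref{cycles}, $Q$ contains a cycle of length at least $r+1$. By Lemma~\ref{basic}~(i) it passes through $z$, and so its length is exactly $r+1$. Write it as $z,g,q_1,f_1,\dots,f_{r-1},q_r,g',z$, and let $W=\{z,q_1,\dots,q_r\}$. A hyperedge that contains the last vertex of a tail through all of $W$, and is not used by this tail, lies inside $W$. Hence $g,g'\subseteq W$.

Consider $f_i$. If $q_i\in g'$, then the tail $z,g,q_1,\dots,q_i,g',q_r,\dots,q_{i+1}$ shows that $f_i\subseteq W$. The case $q_{i+1}\in g$ is symmetric. Otherwise $g=W\setminus\{q_{i+1}\}$ and $g'=W\setminus\{q_i\}$. As $r\ge3$, by symmetry we may assume $i\ge2$, and then we use the tail $z,g,q_i,\dots,q_1,g',q_r,\dots,q_{i+1}$. Thus all $r$-subsets of $W$ are hyperedges. Every $q_i$ is therefore the end of a tail through all of $W$, so it lies in no other hyperedge.
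\end{proof}

\begin{lemma}\label{special}
Let $r\ge4$, and let $Q$ be a piece over $\{z\}$ with an entrance and with no tail of order $r+2$. Then $m(Q)\le\binom{r+2}2+\frac{r+1}r(n(Q)-r-1)$.
\end{lemma}

\begin{proof}
If $Q$ has no cycle longer than $r+1$, then Theorem~\ref{cycles} gives $m(Q)\le\frac{r+1}rn(Q)$, which suffices. Every longer cycle passes through $z$ and has length exactly $r+2$. Let $C$ be such a cycle $z,g,q_1,f_1,\dots,f_r,q_{r+1},g',z$, and let $W$ be its set of defining vertices. As before, $g,g'\subseteq W$. Suppose that a hyperedge $h$ contains $q_1$ and $q_{i+1}$, and that $h=g$ or $h$ is not on $C$. Then
\begin{equation}\label{rot}
z,g',q_{r+1},\dots,q_{i+1},h,q_1,\dots,q_i
\end{equation}
is a tail of order $r+1$, and so $f_i\subseteq W$.

At most $\binom{r+2}2$ hyperedges lie inside $W$ or on $C$. This is clear if all $f_i$ lie inside $W$. If some $f_i$ does not, then no hyperedge off $C$ contains $\{q_1,q_{i+1}\}$, and the number is at most $\binom{r+2}2-\binom r2+r+2\le\binom{r+2}2$.

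Let $\F$ consist of the other hyperedges of $Q$. They miss $q_{r+1}$, and by (\ref{rot}) with $h=g$ they miss the $r-2$ vertices $q_i$ with $q_{i+1}\in g$. So they cover at most two vertices of $W\setminus\{z\}$. By Lemma~\ref{basic}~(ii), it suffices to show that $m(Q')\le\frac{r+1}rn(Q')$ for every 1-dense piece $Q'$ over $W$ of a subfamily of $\F$. Let $X$ be the set of vertices of $W$ covered by $Q'$, so $|X|\le3$.

Suppose that $X\not\subseteq\{z\}$. Then some $u\in X\setminus\{z\}$ is joined to $z$ by an arc of $C$ of length at least $|X|+1$. Indeed, $C$ has length at least 6, and at most one of its vertices is opposite to $z$. Fix a hyperedge $e$ of $Q'$ containing $u$, and use Lemma~\ref{basic}~(iii) to assign distinct hyperedges $h(y)\ne e$ to the vertices $y$ of $Q'$. Take a longest tail over $W$ of the form $u,e,y_1,h(y_1),y_2,\dots,y_p$. Then $h(y_p)\subseteq X\cup\{y_1,\dots,y_p\}$, so $p\ge r-|X|$. If equality holds, then $h(y_p)$ is this whole set and can replace the last hyperedge of the tail. The replaced hyperedge contains a new vertex, so it extends the tail. Either way, $Q'$ has a tail of order at least $r+1-|X|$ at $u$. With the arc it forms a tail of order at least $r+2$ over $\{z\}$, a contradiction.

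So $X\subseteq\{z\}$. By Theorem~\ref{cycles} we are done unless $Q'$ contains a cycle $C'$ of length $r+2$ through $z$. In the incidence graph, $C$ and $C'$ have length $2r+4$, meet only in $z$, and are joined by a path that misses $z$. Start at $z$, follow the longer arc of $C$ to a shortest such path, cross it, and follow the longer arc of $C'$, stopping just before $z$. This uses at least $(r+2)+1+(r+1)$ edges of the incidence graph, so it gives a tail of order $r+2$, a contradiction.
\end{proof}

\subsection{The pieces outside a longest path}
For the rest of this section, let $\h$ be a connected $r$-uniform hypergraph on $n\ge n_0$ vertices with no path of length $k$ and with $|\h|>T$. By Lemma~\ref{structure}~(ii), it remains to prove that $\h\in\Snk$.

Fix a longest path $P=v_1,e_1,\dots,e_{\ell-1},v_\ell$, so $\ell\le k\le2a+2$. Let $U=\{v_1,\dots,v_\ell\}$, and let $\F$ be the family of hyperedges that are neither on $P$ nor inside $U$. In this subsection, tails, ears and pieces are taken over $U$ and use only hyperedges of $\F$. The maximality of $P$ gives the following.
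\begin{itemize}
\item[(P1)] If there is a tail of order $p$ at $v_i$, then $p\le i-1$ and $p\le\ell-i$. In particular $p\le a$.
\item[(P2)] If an ear of order $p$ joins $v_i$ and $v_j$, then at least $p$ vertices of $P$ lie between them.
\end{itemize}

\begin{claim}\label{short}
A cycle in $\F$ with at most one defining vertex in $U$ has length at most $a+1$. If it avoids $U$ and has length $a+1$, then it has a defining vertex $z\in e_{a+1}$, and every path in $\F$ that starts at $z$ and avoids $U$ has length at most $a$.
\end{claim}

\begin{proof}
Let $c$ be the length of the cycle. If it has one defining vertex in $U$, then it contains a tail of order $c-1$, and (P1) applies. Otherwise take a shortest path from $P$ to the cycle in the incidence graph of $\h$, and continue around the cycle. If this starts at a vertex of $U$, then $c\le a$ by (P1). Suppose it starts with $e_i,z$. A path in $\F$ that starts at $z$ and avoids $U$ can be appended to both $v_1,\dots,v_i,e_i$ and $v_\ell,\dots,v_{i+1},e_i$. So it has at most $\min\{i,\ell-i\}\le a+1$ vertices. Hence $c\le a+1$, and equality forces $i=a+1$ and $z$ to be on the cycle.
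\end{proof}

Put
\[\mu=\left\lceil\frac12\left(\binom{a-1}{r-1}+\binom{a-2}{r-1}\right)\right\rceil ,\]
and note that $\mu>\binom{a-2}{r-1}$. Let $\Q$ be the collection of $\mu$-dense pieces that Lemma~\ref{basic}~(ii) gives for $\F$. For every $\lambda\ge\mu$ we have
\begin{equation}\label{count}
|\h|\le\binom kr+k+\lambda n+\sum_{Q\in\Q}\bigl(m(Q)-\lambda n(Q)\bigr).
\end{equation}
The following claim is the main step of the proof.

\begin{claim}\label{main}
Let $Q\in\Q$ and $n(Q)\ge2$.

(i) If $Q$ contains no ear, then it covers at most one vertex of $U$ or has only one entrance, and $m(Q)\le\frac1a\binom{a+1}rn(Q)$.

(ii) If $Q$ contains an ear, then $r=3$, $k=8$, $n(Q)\le3$, and $Q$ contains an ear of order 2 between $v_3$ and $v_6$.
\end{claim}

\begin{proof}
Two different entrances containing two different vertices of $U$ give an ear, which proves the first assertion of (i). If $Q$ covers at most one vertex of $U$, then the bound follows from Claim~\ref{short} and Theorem~\ref{cycles}. If $Q$ has only one entrance, we remove it and obtain $m(Q)\le1+\frac1a\binom{a+1}r(n(Q)-1)$, which is stronger.

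We turn to (ii). Consider a path $q_1,f_1,\dots,f_{p-1},q_p$ in $Q$ that avoids $U$, with $p\ge2$. Call it \emph{supported} if every $v\in V(Q)\setminus\{q_2,\dots,q_{p-1}\}$ is assigned a family $\OO(v)$ of $\mu$ hyperedges of $Q$ containing $v$, so that these families are pairwise disjoint and contain no $f_i$. By Lemma~\ref{basic}~(iii) there is a supported path with $p=2$. Choose one with $p$ maximal, and put
\[W=\{q_1,\dots,q_p\},\quad N=\bigcup\OO(q_1),\quad N'=\bigcup\OO(q_p),\quad Y=N\cap U,\quad Y'=N'\cap U.\]
By maximality, $N,N'\subseteq W\cup U$. As $\mu>\binom{a-2}{r-1}$, we have $|N|,|N'|\ge a$, so
\begin{equation}\label{one}
p+|Y|\ge a\qquad\text{and}\qquad p+|Y'|\ge a.
\end{equation}
If $q_2\in N$, then we may \emph{swap} $f_1$ with a member of $\OO(q_1)$ containing $q_2$. The result is again a longest supported path, so in this case $f_1\subseteq W\cup U$.

Let $y=|Y\cup Y'|$. We may assume that
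\begin{equation}\label{two}
p+y\ge a+1.
\end{equation}
Indeed, otherwise $N=N'=W\cup Y$ has exactly $a$ elements. Only $\binom{a-1}{r-1}+\binom{a-2}{r-1}\le2\mu$ of its $r$-subsets meet $\{q_1,q_p\}$, so $f_1\not\subseteq N$. A swap then gives $Y$ a vertex outside $Y'$, and (\ref{two}) holds.

If $|Y|\le1$, then a member of $\OO(q_1)$ contains some $q_j$ with $j\ge a-|Y|$, and it closes a cycle of length $j$ that avoids $U$. By Lemma~\ref{basic}~(i), every vertex of $U$ covered by $Q$ then has a tail of order at least $a-|Y|$.

\medskip
\textbf{Case 1.} $Y=\emptyset$ or $Y'=\emptyset$. Both ends of an ear in $Q$ have tails of order $a$. So (P1) and (P2) give $\ell\ge2a+3$, a contradiction.

\medskip
\textbf{Case 2.} $Y=Y'=\{z\}$. By (\ref{two}) we have $p\ge a$, and $Q$ contains a cycle through $z,q_1,\dots,q_p$. Since $Q$ contains an ear, it covers some $u\in U\setminus\{z\}$. Go from $u$ to this cycle along a shortest path in the incidence graph of $Q$, and continue to $z$ in the direction that meets more vertices of $W$. This is an ear of order at least $\lceil p/2\rceil\ge2$. There are tails of order $a$ at $z$ and of order $a-1$ at $u$. Hence $\ell\ge a+1+2+1+(a-1)=2a+3$, a contradiction.

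\medskip
\textbf{Case 3.} $Y$ and $Y'$ are nonempty and $y\ge2$. Every vertex of $Y\cup Y'$ has a tail of order $p$, and any distinct $u\in Y$, $u'\in Y'$ are joined by an ear of order $p$. Let $j=|Y\cap Y'|$, and let $i$ be the number of nonempty sets among $Y\setminus Y'$ and $Y'\setminus Y$. These $i$ sets and the $j$ singletons of $Y\cap Y'$ partition $Y\cup Y'$ into $i+j$ classes. Vertices in different classes are joined by an ear of order $p$. Reading $Y\cup Y'$ along $P$, the class changes at least $i+j-1$ times. So (P1) and (P2) give
\begin{equation}\label{gaps}
\ell\ge y+(i+j+1)p.
\end{equation}

Suppose $i=2$. By (\ref{one}) we have $y\ge2a-2p-j$, so $\ell\ge2a+p+j(p-1)$. This forces $p=2$, $j=0$, and equality in (\ref{one}) and (\ref{gaps}). Thus $\ell=2a+2$, $N=W\cup Y$, $N'=W\cup Y'$, and the sets $Y,Y'$ are $\{v_3,\dots,v_a\}$ and $\{v_{a+3},\dots,v_{2a}\}$. A swap is available, so $f_1$ contains some $u\in U$. By symmetry, assume $u\in\{v_1,\dots,v_{a+1}\}$ and $Y=\{v_3,\dots,v_a\}$. For every $u'\in Y\setminus\{u\}$ there is an ear $u,f_1,q_2,g',q_1,g,u'$ with $g'\in\OO(q_2)$ and $g\in\OO(q_1)$. By (P2) this is possible only if $Y=\{u\}$. But then $a=r=3$ and $f_1=N\in\OO(q_1)$, a contradiction.

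If $i=0$, then $j=y$, and (\ref{gaps}) and (\ref{two}) give
\[\ell\ge(y-2)(p-2)+3(y+p)-4\ge3a-1.\]
If $i=1$, then $j\ge1$ and $y\ge j+1$, while $j+p\ge a$ by (\ref{one}). So
\[\ell\ge(j-1)(p-2)+3(j+p)-1\ge3a-1.\]
As $\ell\le2a+2$, in both cases $a=r=3$, $\ell=k=8$ and $p=2$. By (P1) and (P2), an ear of order 2 must join $v_3$ and $v_6$.

It remains to bound $n(Q)$. By (P1), a tail of order 3 in $Q$ would start at $v_4$ or $v_5$, say at $v_4$, and its first hyperedge would not contain $v_3$. Since $Q$ covers $v_3$, there would be an ear between $v_3$ and $v_4$, contrary to (P2). So $Q$ is shallow by Lemma~\ref{shallow}. It has two entrances, all its degrees are at least 2, and $m(Q)\ge3$. Hence $n(Q)=2$ or $Q$ has only one large hyperedge, and so $n(Q)\le3$.
\end{proof}

We now consider pieces with one vertex. For $v\notin U$, let $d(v)$ be the number of hyperedges $h\in\F$ with $h\setminus U=\{v\}$. Say that $v$ \emph{links} a pair of vertices of $U$ if two of these hyperedges form an ear between them. By (P1) and (P2), there are no $a+1$ vertices that are pairwise linked by $v$. So Lemma~\ref{basic}~(iv) gives $d(v)\le\binom a{r-1}$.

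Call a pair \emph{popular} if it is linked by at least $4k$ vertices, and call $v$ \emph{exceptional} if it links a pair that is not popular. There are fewer than $2k^3$ exceptional vertices. A subset of $U$ in which all pairs are popular is rich.

\begin{claim}\label{rich}
(i) If $k\ge2r+3$, then $\h$ has a rich set of size $a-1$.

(ii) If $k\le2r+2$, then either $\h$ has a rich set of size $a$, or every $v$ with $d(v)\ge2$ is exceptional.
\end{claim}

\begin{proof}
(i) Here $a\ge r+1$. Put $\alpha=\binom{a-1}{r-1}\ge a-1$ and $\lambda=(1-1/k)\alpha$. Since $\binom{a-2}{r-2}\ge2$,
\[\alpha-\mu=\left\lfloor\frac12\binom{a-2}{r-2}\right\rfloor\ge\frac13\binom{a-2}{r-2}=\frac{(r-1)\alpha}{3(a-1)}\ge\frac\alpha k .\]
So $\mu\le\lambda$. Also $a-2\le\lambda$, and hence $\varphi(a-2)\le\lambda$. Moreover,
\[\frac1a\binom{a+1}r=\left(\frac1r+\frac1{a+1-r}\right)\alpha\le\frac56\alpha\le\lambda .\]
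By Claim~\ref{main}, only vertices $v$ with $d(v)>\lambda$ contribute positive terms to the sum in (\ref{count}). By Lemma~\ref{basic}~(iv), such a vertex links all pairs of some $(a-1)$-set. If (i) fails, then all these vertices are exceptional, and each contributes at most $\binom a{r-1}\le k\alpha/4$. Therefore
\[(n-k)\alpha\le T<\binom kr+k+\lambda n+\frac{k^4\alpha}2 .\]
This gives $n<k\binom kr/\alpha+2k^2+k^5/2<n_0$, a contradiction.

(ii) Here $a=r$. Suppose that $v$ is not exceptional and lies in two hyperedges $K\cup\{v\}$ and $K'\cup\{v\}$ of $\F$ with $K,K'\subseteq U$. Every pair in $K\cup K'$ is popular, except possibly the pairs inside $K\setminus K'$ or inside $K'\setminus K$. If $|K\cup K'|=r$, then $K\cup K'$ is rich. Otherwise list the vertices of $K\setminus K'$ and $K'\setminus K$ alternately, followed by those of $K\cap K'$, and keep the first $r+1$ of them. Consecutive pairs are popular. Filling the $r+2$ slots greedily, we get a path with $2r+3>k$ vertices, a contradiction.
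\end{proof}

\subsection{Case-by-case analysis}
From now on, tails and ears may use any hyperedge of $\h$.

\medskip
\textbf{Case I.} $k\ge2r+3$.

\smallskip
Let $A$ be a rich set of size $s=a-1\ge r$, and put $t=k-1-2s\in\{2,3\}$. By Lemma~\ref{slots}, any filling of the slots of $A$ has total gain at most $t$. Write
\[\alpha=\binom s{r-1},\quad\beta=\binom s{r-2},\quad\gamma=\binom s{r-3},\quad\sigma_j=\sum_{i=0}^{j}\left(\binom{s+i}{r-1}-\alpha\right).\]
Then $\sigma_1=\beta$, $\sigma_2=3\beta+\gamma$, $\sigma_3\ge6\beta+4\gamma$ and $T=\binom sr+\alpha(n-s)+\sigma_t$.

Consider the bipartite containment graph between the pairs of vertices not inside $A$ and the hyperedges not inside $A$. Fix a maximum matching and a minimum cover in it, and let $G$ be the graph formed by the matched pairs. Paths and cycles of $G$ give Berge-paths and Berge-cycles through the matching. By K\H onig's theorem, the cover consists of exactly one end of each matching edge. Color a pair of $G$ \emph{red} if it is in the cover and \emph{blue} otherwise. Call a hyperedge not inside $A$ \emph{red} if it is not in the cover. All its pairs that are not inside $A$ are then red.

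The blue pairs and the red hyperedges will be called \emph{objects}. Their number equals the number of hyperedges not inside $A$. Suppose $v\notin A$ has $d$ neighbors in a set $X$, with $i$ of them joined by blue pairs. Then
\begin{equation}\label{objects}
v\text{ lies in at most }i+\tbinom{d-i}{r-1}\le\varphi(d)\text{ objects inside }X\cup\{v\}.
\end{equation}
For a set $Y$ disjoint from $A$, let $\sigma(Y)$ be the number of objects inside $A\cup Y$ minus $\alpha|Y|$. Adding the vertices one at a time, (\ref{objects}) gives $\sigma(Y)\le\sigma_{|Y|-1}$ for nonempty $Y$.

Start with $Y=V(\h)\setminus A$. Repeatedly delete from $Y$ a nonempty set $S$ that meets at most $\alpha|S|$ objects inside $A\cup Y$. At the end $\sigma(Y)>\sigma_t$, so $|Y|\ge t+2$. By (\ref{objects}), every vertex of $Y$ has degree at least $s+1$ in $G[A\cup Y]$. Also, $\sigma$ is additive over the components of $G[Y]$ and is positive on each of them.

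\begin{claim}\label{center}
There is a vertex $c\in Y$ such that $G[Y\setminus\{c\}]$ has at most $t-2$ edges.
\end{claim}

\begin{proof}
For a component $D$ of $G[Y]$, let $p(D)\ge2$ be the number of vertices in a longest path of $D$. Each end of such a path has a neighbor in $A$. Otherwise $D$ has a cycle of length at least $s+2\ge5$, and Lemma~\ref{basic}~(i) gives a tail of gain at least 4. Thus $D$ provides a tail of order $p(D)$, and $p(D)\le t+1\le4$.

Such tails exist at two or more vertices of $A$. Indeed, suppose that all ends of longest paths have the same unique neighbor $u$ in $A$. Then $s=r=3$, $p(D)=4$, and each end is adjacent to the other three vertices of its path. So $D$ is a $K_4$ whose only neighbor in $A$ is $u$. By (\ref{objects}), $\sigma(D)\le\varphi(1)+\varphi(2)+\varphi(3)+\varphi(4)-4\alpha=0$, a contradiction.

Hence any two components can fill the two tail slots, and so at most one component has $p(D)\ge3$. A vertex of degree 1 in $G[Y]$ is adjacent to all of $A$, so a component that is a single edge can fill any slot. There are $s+1\ge4$ slots, and therefore
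\[\sum_D(p(D)-1)\le t.\]
If all components are single edges, then $\sigma(Y)\le t\beta<\sigma_t$. So one component $D$ has $p(D)\ge3$, and the others have at most $t-2$ edges in total. If $D$ is a triangle, then $\sigma(Y)\le\sigma_2+(t-2)\beta\le\sigma_t$. Thus if $p(D)=3$, then $D$ is a star, and we let $c$ be its center.

If $p(D)=4$, then $t=3$ and $D$ is the only component. It has at least five vertices, so it is a star with one extra edge or a double star. In the first case let $c$ be the center. In the second case one center has only one leaf, since otherwise there are two disjoint tails of order 3 at different vertices. Let $c$ be the other center.
\end{proof}

Put $A'=A\cup\{c\}$. By Lemma~\ref{structure}, it suffices to show that there is no obstruction over $A'$.

Call $v\in Y\setminus\{c\}$ \emph{pure} if it lies in more than $\alpha$ hyperedges inside $A'\cup\{v\}$. By Lemma~\ref{basic}~(iv), there is then a family $\E_v$ of $s+1$ such hyperedges with distinct representatives in $A'$.

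Call $v\in Y\setminus\{c\}$ \emph{leaky} if it is not pure but lies in more than $\alpha$ objects inside $A'\cup\{v\}$. Then one of these objects is a blue pair whose matched hyperedge $h_v$ contains a vertex $w_v\notin A'\cup\{v\}$. By (\ref{objects}), $v$ is adjacent to all of $A'$, and it lies in at most $1+\varphi(s)=\alpha+1$ of these objects. For leaky $v$, let $\E_v$ consist of the hyperedges matched to the pairs between $v$ and $A'$.

The families $\E_v$ are pairwise disjoint. Any two vertices of $A'$ are joined through $v$ by two hyperedges of $\E_v$.

Let there be $m_1$ pure and $m_2$ leaky vertices. At most $\alpha$ objects lie inside $A'$, and a pure vertex $v$ lies in at most $\varphi(s+1)=\alpha+\beta$ objects inside $A'\cup\{v\}$. By Claim~\ref{center}, at most $(t-2)\binom{s+1}{r-2}$ objects inside $A\cup Y$ have two or more vertices in $Y\setminus\{c\}$. Hence $\sigma_t<\sigma(Y)\le\beta m_1+m_2+(t-2)(\beta+\gamma)$. As $\gamma\ge1$, this implies
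\begin{equation}\label{pure}
\beta m_1+m_2>(2t-1)\beta+2t-3.
\end{equation}

An obstruction over $A'$ has gain $t-1$ and at most $2t-2$ defining vertices outside $A'$. Say that it \emph{spares} a pure or leaky vertex $v$ if it uses neither $v$ as a defining vertex nor any hyperedge of $\E_v$. No obstruction spares two vertices $v,v'$. Indeed, if one of its tails starts at $c$, we prefix this tail with a path $u,v,c$, where $u\in A$ is not the start of the other tail. Otherwise we add an ear $u,v,c,v',u'$ over $A$. In both cases we fill slots of $A$ with total gain $t+1$, a contradiction.

Every hyperedge of an obstruction contains one of its defining vertices outside $A'$. So an obstruction spares all pure vertices that are not among its defining vertices. If $m_1\ge2t$, it follows that there is no obstruction, as required.

Suppose that $m_1\le2t-1$. By (\ref{pure}), $m_2\ge2t-2$ and $m_1+m_2\ge2t$. For a leaky $v$, there is a tail of order 2 through $v$ and $w_v$ that uses $h_v$ and another member of $\E_v$. It can start at any vertex of $A'$ but one. If $t=2$, this tail is an obstruction. If $t=3$, choose leaky vertices $v,v'$ with $\{v,w_v\}\ne\{v',w_{v'}\}$, which is possible as $m_2\ge3$. If these pairs are disjoint, we get two disjoint tails of order 2 at different vertices. Otherwise they form a path on three vertices with $v$ or $v'$ as an end, and this gives a tail of order 3. In each case the obstruction uses only families $\E_v$ of its own defining vertices. It therefore spares at least $m_1+m_2-(2t-2)\ge2$ vertices, a contradiction. This completes Case I.

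\medskip
In the remaining cases $a=r$ and $\mu=1$. If $\h$ has a rich $a$-set, then we are done by Lemma~\ref{structure}. So we assume that it has none and derive a contradiction. By Claim~\ref{rich}~(ii), the pieces with one vertex contribute at most $2k^3r$ to the sum in (\ref{count}).

\medskip
\textbf{Case II.} $r=3$ and $k=8$.

\smallskip
Apply (\ref{count}) with $\lambda=4/3$. By Claim~\ref{main}, a piece with $n(Q)\ge2$ contributes a positive term only if it contains an ear, and then $m(Q)\le\binom{11}3=165$. If there are $j$ such pieces, then $2n-5<64+\frac43n+3072+165j$. As $n>8^5$, we get $j\ge8$.

Thus there are eight disjoint ears of order 2 over $X=\{v_3,v_6\}$. A tail of order 3 over $X$ would be disjoint from two of them, and together they would give a path of length 8. So every piece $Q$ of $\h$ over $X$ is shallow, by Lemma~\ref{shallow}.

Each vertex of $Q$ lies in at most one hyperedge that is not large. In types (S2) and (S3), all hyperedges but at most one contain a vertex of $V(Q)$ of degree 1. Hence $m(Q)=1$ if $n(Q)=1$, $m(Q)\le4$ if $n(Q)=2$, and $m(Q)\le n(Q)+1$ if $n(Q)\ge3$. So $m(Q)\le2n(Q)$, with equality only if $n(Q)=2$. Summing over the pieces gives $|\h|\le T$, a contradiction.

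\medskip
\textbf{Case III.} $k=2r+1$, or $k=2r+2$ and $r\ge4$.

\smallskip
Let $Q\in\Q$ with $n(Q)\ge2$. By Claim~\ref{main} it contains no ear over $U$. If $Q$ covers exactly one vertex $z\in U$, then by (P1) and Lemma~\ref{clique} it forms a $K_{r+1}^r$ with $z$.

Otherwise $Q$ has at most one entrance. Its other hyperedges number at least $n(Q)$, so by Theorem~\ref{cycles} they contain a cycle of length at least $r+1$. By Lemma~\ref{basic}~(i) and (P1), $Q$ has no entrance. By Claim~\ref{short} there is a vertex $z\in V(Q)\cap e_{r+1}$ from which all paths in $Q$ have length at most $r$. So Lemma~\ref{clique} applies to the pieces of $Q$ over $\{z\}$.

In both cases, $Q$ contains at least $m(Q)-n(Q)$ copies of $K_{r+1}^r$ that contain $z$ and are otherwise disjoint. There are at most $2k$ possibilities for $z$. If no vertex lies in $k$ otherwise disjoint copies of $K_{r+1}^r$, then (\ref{count}) with $\lambda=1$ gives
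\[\frac{r+1}r(n-1)\le T<\binom kr+k+n+2k^3r+2k^2 .\]
As $r<k/2$, this implies $n<n_0$. So some vertex $z$ lies in $k$ such copies.

A tail of order $k-r$ over $\{z\}$ uses no hyperedge, and no defining vertex other than $z$, from one of these cliques. It could therefore be extended by $r$ hyperedges to a path of length $k$. So every tail over $\{z\}$ has order at most $k-r-1$.

A piece of $\h$ over $\{z\}$ with no tail of order $r+1$ has no cycle longer than $r+1$, so it satisfies $m(Q)\le\frac{r+1}rn(Q)$ by Theorem~\ref{cycles}. If $k=2r+1$, this applies to all pieces. If $k=2r+2$, it applies to all pieces but one, since two tails of order $r+1$ in different pieces form a path of length $k$. To the remaining piece we apply Lemma~\ref{special}. Summing over the pieces gives $|\h|\le T$, a contradiction. This completes the proof of Theorem~\ref{general}.\qed

\section{Proof of Theorem~\ref{deg2} and Proposition~\ref{sharp}}

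\begin{proof}[Proof of Theorem~\ref{deg2}]
By Theorem~\ref{general}, $\h\in\Snk$. Let $A$ be the corresponding set. As there is no vertex of degree 1, every trivial piece has just one vertex. This settles the case of odd $k$.

Let $k$ be even, and let $Q$ be a nontrivial piece. It is not of type (S2) or (S3), since these have a vertex of degree 1. So $n(Q)=2$, or $Q$ has only one large hyperedge, or $Q$ has exactly two hyperedges and both contain $V(Q)$. In each case $Q$ has a hyperedge that is not large or two hyperedges containing $V(Q)$, so it covers at least two vertices of $A$. Hence $Q$ is the only nontrivial piece, and $\h$ is contained in $\h_{n,a,2}$, $\h^+_{n,a}$ or $\h^{++}_{n,a}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Consider the following hypergraphs:
\begin{itemize}
\item $\h_{n,a-1,k-2a+2}$, if $k\ge2r+3$;
\item $\h_{n,2,2,\dots,2}$ with $|L|\le1$, if $(r,k)=(3,8)$;
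\item $\h_{n,1,k-r-1,r,\dots,r}$ with $L=\emptyset$, in the other cases, provided that $r$ divides $n-k$.
\end{itemize}
Each is connected and has exactly $T$ hyperedges. Deleting $A$ splits a path into at most $|A|+1$ segments, each inside some $B_i$ or equal to a single vertex of $L$. So every path has at most $k$ vertices.

Suppose that in the third case $n-k\equiv\rho\pmod r$ with $0<\rho<r$. We replace one of the cliques $K_{r+1}^r$ by $\rho+2$ hyperedges that share $r-1$ vertices, one of which is the vertex of $A$. Paths from that vertex into the new part have length at most $r-1$, and paths inside it have length at most $r$. The number of hyperedges is $T-(r-1+\rho/r)>T-r$.

It remains to see that these hypergraphs are not in $\Snk$. Let $A'$ be any $a$-set. Suppose that a clique on at least $r+1$ vertices has $k-2a+1$ vertices outside $A'$. These vertices define a cycle of length 2 if $k$ is odd, and of length 3 if $k$ is even. By Lemma~\ref{basic}~(i), the piece containing them has a tail of that order, so it is nontrivial or not shallow, respectively. Such a clique exists in all our examples, unless $(r,k)=(3,8)$ and $A\subseteq A'$. In that case many nontrivial pieces cover both vertices of $A$.
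\end{proof}

\end{document}
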